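\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\Sob}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title[The planar Ising magnetization field]{Planar Ising magnetization field.\\ The critical scaling limit without higher moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Camia, Garban and Newman that the critical Ising magnetization field $a^{15/8}\sum_{x\in a\Z^2}\sigma_x\delta_x$ converges in law, as $a\searrow0$, to a conformally covariant random distribution. As they do, we start from the convergence of spin correlations at distinct points. To pass from correlations to the field we use only the Markov property, the FKG inequality and a second moment bound.
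\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The spins of the critical planar Ising model are too strongly correlated to obey the central limit theorem. Conformal field theory predicts that, after rescaling, they converge instead to a non-Gaussian random distribution. Camia and Newman \cite{CN} studied its subsequential limits. Chelkak, Hongler and Izyurov \cite{CHI} proved that the spin correlations at distinct points have conformally covariant limits. Camia, Garban and Newman \cite{CGN} then proved that the field itself converges in law.

This last step is not formal, because correlations at distinct points do not determine a field. For instance, add an independent lattice white noise to the magnetization field, but only for every second value of the mesh. The limiting correlations are unchanged and the second moments stay bounded, yet the field has two different limit laws. Two ways of carrying out the step were introduced in \cite{CGN}.

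The first is geometric, and builds the field from the scaling limit of FK clusters. It was conditional in \cite{CGN} and was developed further in \cite{CCK,CJN}. Recently, Alcalde L\'opez, Heeney and Lis \cite{AHL} gave a proof of this type based on double random currents and the Gaussian free field. Such proofs use only the one-point function, but they need the full scaling limit of a percolation model.

The second is the method of moments. One shows that, for every $k$, the $k$-tuples containing two nearby points contribute little to the $k$th moment, and that the moments grow slowly enough to determine the law. In \cite[Section~3]{CGN} the first fact comes from an induction over FK connection patterns using RSW estimates, and the second from the GHS inequality. Newman's Gaussian inequalities \cite{Newman} are mentioned there as an alternative. The shortest version of this method that we know of bounds the $k$-point function by a product of powers of nearest-neighbour distances, and then estimates the growth in $k$ of the integral of that product. Such estimates are due to Caravenna, Sun and Zygouras \cite[Section~8]{CSZ}, Furlan and Mourrat \cite{FM}, and Junnila, Saksman and Webb \cite{JSW}.

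We show that neither fact is needed. Given the spins along a fine grid, the magnetizations $X_j$ of its cells are independent and small. So, as in the textbook proof of the weak law of large numbers, $e^{i\sum X_j}$ can be replaced by $\prod(1+iX_j)$. This product is a polynomial in which \emph{each cell appears at most once}. Its expectation therefore involves only correlations between points of different cells, and there is no diagonal to control.

The ingredients have precedents. Replacing an exponential by such a product goes back to Salem and Zygmund \cite{SZ} and to McLeish \cite{McL}. Bounding correlations by surrounding each point with a box of $+$ spins is standard; see \cite{CSZ,FM}. Mesoscopic grids appear in the geometric proof of \cite{CGN}, and Cahen, Garban and Sep\'ulveda \cite{CGS} condition on the interfaces meeting such a grid in order to reconstruct the field from $\mathrm{CLE}_3$. We have not seen these ingredients combined to prove the convergence of the field.

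\subsection{Definitions and main results}

We call a domain $\Omega$ \emph{admissible} if it is the plane $\C$, an open square with sides parallel to the axes, or a bounded simply connected domain with $C^1$ boundary. Put $\Omega_a:=\Omega\cap a\Z^2$.\footnote{A $C^1$ boundary is locally a Lipschitz graph over one of the axes. Hence, for small $a$, both $\Omega_a$ and its complement in $a\Z^2$ are connected. So $\Omega_a$ is the discretization used in \cite{CGN}, and it is simply connected, as required in \cite{CHI}.} We consider the Ising model on $\Omega_a$ at the critical temperature with no external field. If $\Omega$ is bounded, the boundary condition is $+$ or free; it is fixed throughout and omitted from the notation. If $\Omega=\C$, we use the unique Gibbs measure.

\begin{definition}
For $z\in\C$, let $z_a$ be the site of $a\Z^2$ with $z\in z_a+[-a/2,a/2)^2$. The \emph{magnetization field} is the random function on $\Omega$ given by
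\[
\Phi^a(z)=\Phi^a_\Omega(z):=a^{-1/8}\sigma_{z_a}\mathbf 1_{\{z_a\in\Omega_a\}}.
\]
Its atomic version is $\widehat\Phi^a:=a^{15/8}\sum_{x\in\Omega_a}\sigma_x\delta_x$.
\end{definition}

For a bounded domain $D$ and $s>0$, let $\Sob^{-s}(D)$ be the dual of the closure of $C_c^\infty(D)$ in the Sobolev space $H^s(\R^2)$. As in \cite[Appendix~A]{CGN}, convergence in $\Sob^{-s}(\C)$ means convergence of the restrictions in the product space $\prod_{\ell\ge1}\Sob^{-s}(B_\ell)$, where $B_\ell:=(-2^\ell,2^\ell)^2$. Test functions are real.

\begin{theorem}[Scaling limit]\label{th.main}
Let $\Omega$ be admissible. There is a random distribution $\Phi^\infty_\Omega$ such that, as $a\searrow0$, the field $\Phi^a$ converges in law to $\Phi^\infty_\Omega$ in $\Sob^{-s}(\Omega)$ for every $s>1/8$. The field $\widehat\Phi^a$ converges in law to the same limit in $\Sob^{-3}(\Omega)$.
\end{theorem}

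This contains Theorems 1.2 and 1.3 of \cite{CGN}, which are stated in $\Sob^{-3}$. The threshold $1/8$ was identified in \cite{FM}; it costs nothing extra here.

\begin{theorem}[Conformal covariance]\label{th.CC}
Let $\phi$ be a conformal map from an admissible domain $\Omega$ onto an admissible domain $\widetilde\Omega$ with the same boundary condition, and let $\psi:=\phi^{-1}$. Then the pushforward of $\Phi^\infty_\Omega$ by $\phi$ has the law of $|\psi'|^{15/8}\Phi^\infty_{\widetilde\Omega}$. That is, for all $g\in C_c^\infty(\widetilde\Omega)$,
\[
\langle\Phi^\infty_\Omega,\,g\circ\phi\rangle\overset{d}{=}\langle\Phi^\infty_{\widetilde\Omega},\,|\psi'|^{15/8}g\rangle .
\]
\end{theorem}

\subsection{Brief outline of the proof}

Cut the support of a test function $f$ into squares $Q$ of side $\eps$. Whatever the spins around $Q$ are, the second moment of $\int_Qf\Phi^a$ is $O(\eps^{15/4})$. There are $O(\eps^{-2})$ squares, and we deduce that
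\[
\E\bigl[e^{i\langle\Phi^a,f\rangle}\bigr]=\E\Bigl[\prod_Q\Bigl(1+i\int_Qf\Phi^a\Bigr)\Bigr]+O(\eps^{7/4}),
\]
uniformly in $a$. For fixed $\eps$, the expectation on the right is a finite sum of integrated correlations, and it converges as $a\searrow0$. Hence so does the left side. This is the content of Section~\ref{s.proof}.

Conformal covariance follows by mapping the squares to the other domain (Section~\ref{s.CC}). Tightness follows from the same two-point bound (Appendix~\ref{s.tight}). No result of \cite{CGN} is used.

\section{Proof of the scaling limit of $\Phi^a$ using a mesoscopic grid}\label{s.proof}

The law of a random element of $\Sob^{-s}(\Omega)$ is determined by its characteristic functional on $C_c^\infty(\Omega)$. Together with Proposition~\ref{pr.tight}, the next statement therefore implies Theorem~\ref{th.main}.

\begin{proposition}\label{pr.chf}
For every $f\in C_c^\infty(\Omega)$, the limit $\lim_{a\searrow0}\E[e^{i\langle\Phi^a,f\rangle}]$ exists.
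\end{proposition}

We use one non-elementary result. It is the pointwise form of the external input of the moment proof in \cite{CGN}, where it is quoted as Theorem~3.3.

\begin{theorem}[Chelkak, Hongler and Izyurov]\label{th.CHI}
Let $\Omega$ be a bounded admissible domain with $+$ or free boundary condition. For every $k\ge1$ and all distinct $z_1,\dots,z_k\in\Omega$, the finite limit
\begin{equation}\label{e.CHI}
G_\Omega(z_1,\dots,z_k):=\lim_{a\searrow0}\E\bigl[\Phi^a(z_1)\cdots\Phi^a(z_k)\bigr]
\end{equation}
exists. If $\phi:\Omega\to\widetilde\Omega$ is a conformal map between two such domains, then
\begin{equation}\label{e.cov}
G_\Omega(z_1,\dots,z_k)=G_{\widetilde\Omega}(\phi(z_1),\dots,\phi(z_k))\prod_{j=1}^k|\phi'(z_j)|^{1/8}.
\end{equation}
\end{theorem}

For the $+$ boundary condition this is \cite[Theorem~1.2]{CHI}. For the free one, the case $k=2$ is \cite[Theorem~1.1]{CHI}, and the general case is Theorem~1.1 of the preprint \cite{CHI2} with the covariance rule stated after it. The normalization by a pure power of $a$ incorporates Wu's asymptotics \cite{Wu}, as does the main statement of \cite{CGN}.

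Let $m_N$ be the mean of the central spin of $\{-N,\dots,N\}^2$ with $+$ boundary condition. Taking $k=1$, $z_1=0$, $\Omega=(-1,1)^2$ and $a=1/(N+1)$ in \eqref{e.CHI} gives
\begin{equation}\label{e.mN}
m_N\le CN^{-1/8}\qquad(N\ge1).
\end{equation}
In this section $C$ denotes absolute constants.

\subsection{Conditional one- and two-point bounds}

We recall two textbook facts \cite{FV}. Let $\Lambda$ be a finite set of sites which lie in $\Omega_a$ together with their neighbours. By the Markov property, given the spins outside $\Lambda$, those in $\Lambda$ follow the Ising measure with the resulting boundary condition. By the FKG inequality, this measure lies stochastically between the measures with $-$ and $+$ boundary conditions.

Let $\|\cdot\|$ be the maximum norm on $\R^2$. For a bounded open set $U\subset\Omega$, let $d_U(z)$ be the distance in this norm from $z$ to $\C\setminus U$, and put
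\[
U^\circ:=\{x\in a\Z^2: d_U(x)>a\},\qquad \F_U:=\sigma(\sigma_x: x\in\Omega_a\setminus U^\circ).
\]
Suppose that $U$ is a disjoint union of open sets $U_1,\dots,U_n$. Then $d_U=d_{U_j}$ on $U_j$, so $U^\circ$ is the union of the sets $U_j^\circ$. For $x\in U_j^\circ$, every point within distance $a$ of $x$ lies in $U_j$. Thus no edge joins two different sets $U_j^\circ$, and the spins of $U_j^\circ$ affect $\Phi^a$ only inside $U_j$. By the Markov property,
\begin{equation}\label{e.indep}
\text{given $\F_U$, the restrictions of $\Phi^a$ to $U_1,\dots,U_n$ are independent.}
\end{equation}

\begin{lemma}\label{l.bounds}
For every $a>0$, every bounded open $U\subset\Omega$ and all distinct $z,w\in U$,
\begin{align}
\bigl|\E[\Phi^a(z)\mid\F_U]\bigr|&\le C\,d_U(z)^{-1/8},\label{e.one}\\
\bigl|\E[\Phi^a(z)\Phi^a(w)\mid\F_U]\bigr|&\le C\,\kappa_U(z,w),\label{e.two}
\end{align}
where $\kappa_U(z,w):=\|z-w\|^{-1/4}+d_U(z)^{-1/4}+d_U(w)^{-1/4}$.
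\end{lemma}

\begin{proof}
Let $d:=d_U(z)$. If $d\le4a$, then \eqref{e.one} follows from $|\Phi^a|\le a^{-1/8}$. Otherwise, put $N:=\lfloor d/(2a)\rfloor\ge d/(4a)$. Each site $x$ of the box $z_a+a\{-N,\dots,N\}^2$ has $d_U(x)\ge d/2-a/2>a$, so the box lies in $U^\circ$. Given all the spins outside the box, the mean of $\sigma_{z_a}$ lies in $[-m_N,m_N]$ by FKG. The tower property and \eqref{e.mN} give \eqref{e.one}.

Now let $r:=\frac12\min\{\|z-w\|,d_U(z),d_U(w)\}$, and let $V\subset U$ be the union of the two disjoint open squares of side $2r$ centred at $z$ and $w$. By \eqref{e.indep} and \eqref{e.one} applied to $V$, we have $|\E[\Phi^a(z)\Phi^a(w)\mid\F_V]|\le Cr^{-1/4}$. Since $\F_U\subset\F_V$, this gives \eqref{e.two}.
\end{proof}

\subsection{Replacing the exponential by a product}

For a bounded open set $U$, put
\[
I(U):=\iint_{U\times U}\kappa_U(z,w)\,dz\,dw .
\]
This integral is finite for the unit square. By scaling,
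\begin{equation}\label{e.IQ}
I(Q)=C\eps^{15/4}\quad\text{for every grid square $Q$ of side $\eps$.}
\end{equation}

\begin{proposition}\label{pr.product}
Let $\U=(U_1,\dots,U_n)$ be disjoint bounded open subsets of $\Omega$, and let $f$ be a bounded measurable function vanishing almost everywhere outside their union. Put
\[
X_j:=\int_{U_j}f(z)\Phi^a(z)\,dz,\qquad v:=C\|f\|_\infty^2\sum_{j=1}^nI(U_j),
\]
where $C$ is the constant in \eqref{e.two}. Then, for every $a>0$,
\[
\Bigl|\E\bigl[e^{i\langle\Phi^a,f\rangle}\bigr]-\E\Bigl[\prod_{j=1}^n(1+iX_j)\Bigr]\Bigr|\le ve^{v}.
\]
\end{proposition}

\begin{proof}
Let $U:=\bigcup_jU_j$, and set
\[
\alpha_j:=\E[e^{iX_j}\mid\F_U],\qquad\beta_j:=1+i\,\E[X_j\mid\F_U].
\]
By \eqref{e.indep}, the two expectations in the statement equal $\E[\prod_j\alpha_j]$ and $\E[\prod_j\beta_j]$. By \eqref{e.two},
\[
\E[X_j^2\mid\F_U]\le v_j:=C\|f\|_\infty^2I(U_j).
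\]
Since $|e^{ix}-1-ix|\le x^2/2$ for real $x$, we get $|\alpha_j-\beta_j|\le v_j$. Moreover $|\alpha_j|\le1$ and $|\beta_j|\le(1+v_j)^{1/2}\le e^{v_j}$. Exchanging the factors one at a time gives
\[
\Bigl|\prod_j\alpha_j-\prod_j\beta_j\Bigr|\le e^{v}\sum_jv_j=ve^v.\qedhere
\]
\end{proof}

\subsection{Computing the characteristic function}\label{ss.chf}

We prove Proposition~\ref{pr.chf} for bounded $\Omega$. Keep the notation of Proposition~\ref{pr.product}, and assume $I(U_j)<\infty$ for all $j$. Expanding the product,
\[
\E\Bigl[\prod_{j=1}^n(1+iX_j)\Bigr]=\sum_{A\subset\{1,\dots,n\}}i^{|A|}\int_{\prod_{j\in A}U_j}\E\Bigl[\prod_{j\in A}\Phi^a(z_j)\Bigr]\prod_{j\in A}f(z_j)\,dz_j ,
\]
where the term $A=\varnothing$ equals $1$. The points $z_j$ lie in disjoint sets, so the integrand converges pointwise by \eqref{e.CHI}. By \eqref{e.indep} and \eqref{e.one},
\[
\Bigl|\E\Bigl[\prod_{j\in A}\Phi^a(z_j)\Bigr]\Bigr|\le\prod_{j\in A}C\,d_{U_j}(z_j)^{-1/8}.
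\]
Each factor on the right depends on a single variable, and is integrable because $I(U_j)<\infty$. By dominated convergence, our finite sum converges as $a\searrow0$ to
\begin{equation}\label{e.P}
P_\Omega(f;\U):=\sum_{A\subset\{1,\dots,n\}}i^{|A|}\int_{\prod_{j\in A}U_j}G_\Omega\bigl((z_j)_{j\in A}\bigr)\prod_{j\in A}f(z_j)\,dz_j .
\end{equation}
Proposition~\ref{pr.product} now yields
\begin{equation}\label{e.key}
\limsup_{a\searrow0}\,\bigl|\E\bigl[e^{i\langle\Phi^a,f\rangle}\bigr]-P_\Omega(f;\U)\bigr|\le ve^v .
\end{equation}

Given $f\in C_c^\infty(\Omega)$, let $\U_\eps$ consist of the open squares of the grid $\eps\Z^2$ that meet the support of $f$. For small $\eps$ they lie in $\Omega$. There are $O(\eps^{-2})$ of them, so $v=O(\eps^{7/4})$ by \eqref{e.IQ}. By \eqref{e.key}, all limit points of the bounded family $\E[e^{i\langle\Phi^a,f\rangle}]$ lie in one disc of radius $O(\eps^{7/4})$. As $\eps$ is arbitrary, there is only one limit point.\qed

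\subsection{Extension to the full plane}

It remains to prove Proposition~\ref{pr.chf} for $\Omega=\C$. Let $D$ be a disc containing the support of $f$, with $+$ boundary condition. By the Markov property and FKG, the models in $\C$ and in $D$ can be coupled so that, for small $a$, we have $\Phi^a_\C\le\Phi^a_D$ on the support of $f$. Applying \eqref{e.one} with $U=D$ to both models,
\begin{equation}\label{e.plane}
\bigl|\E\bigl[e^{i\langle\Phi^a_\C,f\rangle}\bigr]-\E\bigl[e^{i\langle\Phi^a_D,f\rangle}\bigr]\bigr|
\le\int|f|\;\E[\Phi^a_D-\Phi^a_\C]\le C\int|f|\,d_D^{-1/8}.
\end{equation}
The right side does not depend on $a$, and tends to $0$ as $D$ increases to $\C$. Since $\E[e^{i\langle\Phi^a_D,f\rangle}]$ converges for each $D$, so does $\E[e^{i\langle\Phi^a_\C,f\rangle}]$.\qed

\section{Conformal covariance and other consequences}\label{s.CC}

\begin{proof}[Proof of Theorem~\ref{th.CC}]
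Suppose first that the domains are bounded. Put $f:=g\circ\phi$ and $\tilde f:=|\psi'|^{15/8}g$, and let $\U_\eps$ be as in Section~\ref{ss.chf}. In \eqref{e.P}, substitute $z_j=\psi(w_j)$. Each variable contributes a factor $|\psi'(w_j)|^{-1/8}$ from \eqref{e.cov} and a Jacobian $|\psi'(w_j)|^2$. Hence
\[
P_\Omega(f;\U_\eps)=P_{\widetilde\Omega}\bigl(\tilde f;\phi(\U_\eps)\bigr).
\]
For small $\eps$, the closed squares lie in a fixed compact subset of $\Omega$, on which $\phi$ is bi-Lipschitz. So $I(\phi(Q))=O(I(Q))$ uniformly over $Q\in\U_\eps$. Applying \eqref{e.key} in both domains, we get
\[
\E\bigl[e^{i\langle\Phi^\infty_\Omega,f\rangle}\bigr]-\E\bigl[e^{i\langle\Phi^\infty_{\widetilde\Omega},\tilde f\rangle}\bigr]=O(\eps^{7/4}).
\]
Thus the left side vanishes for every $g$, which is the claim.

If $\Omega=\C$, then $\phi$ is affine. Apply the bounded case to the discs $D$ and $\phi(D)$, and let $D$ increase to $\C$, using \eqref{e.plane} in the limit $a\searrow0$.
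\end{proof}

The same argument handles the total magnetization \cite[Corollary~1.6]{CGN}.

\begin{corollary}
If $\Omega$ is bounded and admissible, then $a^{15/8}\sum_{x\in\Omega_a}\sigma_x$ converges in law.
\end{corollary}

\begin{proof}
This variable equals $\langle\Phi^a,\mathbf 1_\Omega\rangle+O(a^{7/8})$. Since $\{z\in\Omega:d_\Omega(z)\le\delta\}$ has area $O(\delta)$, we have $\int_\Omega d_\Omega^{-1/4}<\infty$. So the second moment is bounded by \eqref{e.two}. For a grid square $Q$ of side $\eps$ we have $d_{Q\cap\Omega}=\min(d_Q,d_\Omega)$, whence
\[
I(Q\cap\Omega)\le I(Q)+2\eps^2\int_{Q\cap\Omega}d_\Omega^{-1/4}.
\]
Now apply \eqref{e.key} to $f=t\mathbf 1_\Omega$, $t\in\R$, and the nonempty sets $Q\cap\Omega$. Again $v=O(\eps^{7/4})$, so the characteristic functions converge.
\end{proof}

\begin{remark}
For compactly supported test functions, the boundary entered only through Theorem~\ref{th.CHI}. By \cite{CHI,CHI2}, that theorem holds in every bounded simply connected domain, for simply connected discretizations converging to it. Our proofs then give convergence in $\Sob^{-s}(D)$ for every smooth $D$ with $\overline D\subset\Omega$, and conformal covariance, with no assumption on $\partial\Omega$. In an unbounded simply connected domain other than $\C$, one may define the field by transport from the disc; by Theorem~\ref{th.CC}, its law does not depend on the map chosen.
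\end{remark}

\begin{remark}
The proofs in \cite{CGN} have by-products that ours does not give: exponential moments in one case, and measurability of the field with respect to the signed FK clusters in the other.
\end{remark}

\appendix

\section{Tightness of the magnetization field}\label{s.tight}

\begin{proposition}\label{pr.tight}
Let $\Omega$ be admissible. The family $(\Phi^a)_{0<a\le1}$ is tight in $\Sob^{-s}(\Omega)$ for every $s>1/8$. Moreover, $\widehat\Phi^a-\Phi^a\to0$ in $\Sob^{-3}(\Omega)$, uniformly over spin configurations.
\end{proposition}

\begin{proof}
It suffices to work in $\Sob^{-s}(D)$, where $D=\Omega$ if $\Omega$ is bounded and $D=B_\ell$ otherwise. Fix $t$ with $1/8<t<\min(s,1)$. The squared norm of $H^{-t}(\R^2)$ is the quadratic form of a Bessel kernel $K_t$, and $0\le K_t(z)\le C_t\|z\|^{2t-2}$ \cite[Chapter~V, \S3]{Stein}. By \eqref{e.two},
\[
\E\bigl[\|\Phi^a\mathbf 1_D\|_{H^{-t}(\R^2)}^2\bigr]\le C\,C_t\iint_{D\times D}\|z-w\|^{2t-2}\,\kappa_D(z,w)\,dz\,dw .
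\]
The integral does not depend on $a$. It is finite because $2t-2-\frac14>-2$ and $\int_Dd_D^{-1/4}<\infty$. By Rellich's theorem, restriction from $H^{-t}(\R^2)$ to $\Sob^{-s}(D)$ is compact. Tightness follows from Markov's inequality.

Finally, for $g\in C_c^\infty(D)$,
\[
\langle\widehat\Phi^a-\Phi^a,g\rangle=a^{-1/8}\sum_{x\in\Omega_a}\sigma_x\int_{x+[-a/2,a/2)^2}\bigl(g(x)-g(z)\bigr)\,dz .
\]
The sum has $O(a^{-2})$ nonzero terms, each at most $a^3\|\nabla g\|_\infty$ in absolute value. By Sobolev embedding, $\|\nabla g\|_\infty\le C\|g\|_{H^3(\R^2)}$. Hence $\|\widehat\Phi^a-\Phi^a\|_{\Sob^{-3}(D)}=O(a^{7/8})$.
\end{proof}

\end{document}
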